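\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{smallremark}{Remark}

\def\PP{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Supp{\operatorname{Supp}}

\begin{document}

\title[Factors of field generators]{Russell's problem on factors \\ of field generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every component of a fiber of a field generator $f\in\C[x,y]$ is a smooth rational curve. Russell asked whether the converse holds. We show that it fails already for closed embeddings of $\C^*$, and that it fails by an arbitrarily large margin: if a nonzero polynomial is divisible by $(xy-1)^n-x^{n+1}$, $n\geq 2$, then its general fiber has genus at least $n/2$. We then determine which smooth rational curves do lie in a fiber of a field generator. The answer is a finite test on the weighted graph of the resolution at infinity.
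\end{abstract}

\maketitle

\section{Main result}\label{sec:main}

We work over the complex numbers. A polynomial $f\in\C[x,y]$ is a \emph{field generator} if $\C(x,y)=\C(f,h)$ for some rational function $h$. Equivalently, the general fiber of $f$ is an irreducible rational curve. Field generators were first studied by Abhyankar, Jan and Russell \cite{Jan, Russell75, Russell77}. Several classes of them have been described \cite{Kaliman, NeumannNorbury, CassouDaigle}.

Let us call a closed irreducible curve $U\subseteq\C^2$ \emph{vertical} if it lies in a fiber of a field generator, or equivalently, if its equation divides a field generator. Vertical curves are smooth and rational. In the Montreal problem list of 1994 Russell asked whether every smooth rational curve is vertical, and he proposed to investigate what converse might be true \cite[Russell's Question 3]{Montreal}. For curves with one place at infinity the answer is positive by the Abhyankar-Moh-Suzuki theorem \cite{AbhyankarMoh, Suzuki}.

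Two classical obstructions are available. A field generator has at most two points at infinity \cite{Jan, Russell75}. Also, a vertical curve can be mapped to a line by a Cremona transformation, which for general rational curves is impossible \cite{Coolidge, KumarMurthy}. The first of these facts quickly gives a negative answer among curves with three or more places at infinity. Neither of them decides which curves are vertical, and neither says anything about the following curves with two places.

For a polynomial $f$ we denote by $\deg(f|_U)$ the degree of the map which $f$ induces from the smooth projective model of $U$ to $\PP^1$. It is zero if $f$ is constant on $U$.

\begin{theorem}\label{thm:two places}
For $n\geq 2$ the curve
$$U_n=\{(xy-1)^n=x^{n+1}\}\subseteq\C^2$$
is smooth and isomorphic to $\C^*$. If the general fiber of $f\in\C[x,y]$ is irreducible of geometric genus $g$ then
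$$2g+\deg(f|_{U_n})\geq n.$$
In particular $U_n$ is not vertical.
\end{theorem}

The inequality is sharp, as $f=x$ shows. It implies that the question cannot be repaired by allowing fibers of some bounded genus, or by allowing the field generator to have bounded degree on the curve.

Our second result solves Russell's problem in general. Let $X$ be a smooth projective completion of $\C^2$ with reduced boundary $D$, and let $E$ be the closure of $U$. Assume that $D+E$ is a simple normal crossing divisor and let $T\leq D$ be reduced and connected. A \emph{reduction} of $T$ is the contraction of a $(-1)$-curve of $T$ which is disjoint from $E$ and meets one or two other components of $T$. We say that $T$ is \emph{positive} if it has a component $B$ with
$$B^2\geq 0\quad\text{and}\quad B^2\geq B\cdot E-1,$$
unless $T$ is a single $0$-curve with $T\cdot E=1$.

\begin{theorem}\label{thm:criterion}
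A smooth rational curve $U\subseteq\C^2$ is vertical if and only if some reduced connected divisor $T\leq D$ becomes positive after a finite, possibly empty, sequence of reductions.
\end{theorem}

There are finitely many such $T$ and each reduction lowers the number of components. So this is a finite test, which uses only the weighted dual graph of $D$ and the numbers $B\cdot E$.

Section \ref{sec:inequality} contains the basic inequality. It comes from intersecting the adjoint divisor $K+E$ with a numerically effective class, a method which goes back to the work on Cremona equivalence in \cite{Coolidge, KumarMurthy}. In our setting the class is supported at infinity, so $K+E$ need not have any effective multiple. In section \ref{sec:two places} we prove Theorem \ref{thm:two places} and decide verticality for a whole series of embeddings of $\C^*$. Section \ref{sec:more places} treats more places at infinity, and section \ref{sec:criterion} proves Theorem \ref{thm:criterion}.

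\tableofcontents

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Completions}
By a \emph{completion} we mean a smooth projective surface $X$ containing $\C^2$ as an open subset. Its canonical divisor is denoted by $K$ and its reduced boundary by $D$. Blowing up a point of $D$, or contracting a $(-1)$-curve of $D$, gives another completion. When no confusion can arise we keep the names of curves under these operations. We abbreviate `simple normal crossing' to `snc'.

A \emph{$b$-curve} is a smooth rational curve of self-intersection $b$. The symbol $[b_1,\ldots,b_r]$ stands for a chain of smooth rational curves with self-intersections $-b_1,\ldots,-b_r$, and $(2)_m$ stands for $m$ consecutive entries equal to $2$.

We use the following standard facts, for which see \cite{Miyanishi}.

\begin{lemma}\label{lem:standard}
Let $X$ be a completion.
\begin{enumerate}[(i)]
\item If $D$ is snc then it is a tree of rational curves.
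\item Every $0$-curve on $X$ is a fiber of a $\PP^1$-fibration $X\to\PP^1$.
\item A fiber of a $\PP^1$-fibration of $X$ is either a $0$-curve, or it contains a $(-1)$-curve which meets at most two other components of the fiber.
\end{enumerate}
\end{lemma}

\subsection{Polynomials}
A polynomial is \emph{primitive} if its general fiber is irreducible. The geometric genus of that fiber is denoted by $g(f)$. So field generators are the primitive polynomials with $g(f)=0$.

Every non-constant polynomial has the form $h(f)$, where $f$ is primitive and $h$ is a polynomial in one variable. The components of a general fiber of $h(f)$ are general fibers of $f$. If $h(f)$ is constant on an irreducible curve then so is $f$. Therefore nothing is lost by considering only primitive polynomials.

For a non-constant polynomial $f$ and a completion $X$, let $\Phi$ be the divisor of poles of $f$ on $X$. It is nonzero, effective and supported on $D$. It is linearly equivalent to the divisor of zeros of $f$, with which it has no common component. Hence $\Phi$ is numerically effective, and in particular $\Phi^2\geq 0$.

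\section{An inequality}\label{sec:inequality}

\begin{proposition}\label{prop:inequality}
Let $X$ be a completion on which the closure $E$ of an irreducible curve $U\subseteq\C^2$ is smooth. Let $f$ be a primitive polynomial with divisor of poles $\Phi$. Then
\begin{equation}\tag{$\star$}\label{eq:star}
2g(f)-2+\deg(f|_U)\geq (K+E)\cdot\Phi.
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi\colon X'\to X$ be a sequence of blow-ups over $D$ after which $f$ extends to a morphism $X'\to\PP^1$. Let $F$ be the fiber over $\infty$, so that $\pi_*F=\Phi$. Let $K'$ be the canonical divisor of $X'$ and $E'$ the proper transform of $E$.

At the center of each blow-up the proper transform of $E$ has multiplicity $0$ or $1$. Hence $K'+E'=\pi^*(K+E)+R$ with $R$ effective. Since $F$ is numerically effective,
$$(K'+E')\cdot F\geq \pi^*(K+E)\cdot F=(K+E)\cdot\Phi.$$
Finally, $K'\cdot F=2g(f)-2$ by adjunction, and $E'\cdot F=\deg(f|_U)$.
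\end{proof}

For a smooth rational component $B$ of $D$ we have
\begin{equation}\label{eq:adjunction}
(K+E)\cdot B=B\cdot E-B^2-2.
\end{equation}

\begin{corollary}\label{cor:obstruction}
Assume that $E$ is smooth and that every component $B$ of $D$ is a smooth rational curve with $B^2\leq B\cdot E-2$. Then every field generator has degree at least $2$ on $U$. In particular $U$ is not vertical.
\end{corollary}

\begin{proof}
The divisor $\Phi$ is effective and supported on $D$. By \eqref{eq:adjunction} the right-hand side of \eqref{eq:star} is non-negative.
\end{proof}

\section{Two places at infinity}\label{sec:two places}

We first record the resolution of one branch.

\begin{lemma}\label{lem:cusp}
Let $u,v$ be local coordinates on a smooth surface and let $n\geq 2$. Blow up $n+1$ times along the branch $(u,v)=(\tau^n,\tau^{n+1})$.
\begin{enumerate}[(i)]
\item The exceptional divisor is a chain $[n+1,1,(2)_{n-1}]$.
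\item The proper transform of the branch is smooth. It meets the chain once, transversally, in the $(-1)$-curve.
\item The curve $\{u=0\}$ contains one center, and its proper transform meets the first component of the chain. The curve $\{v=0\}$ contains two centers, and its proper transform meets the last component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_1,\ldots,A_{n+1}$ be the successive exceptional curves. After the first blow-up the branch is $(u,v/u)=(\tau^n,\tau)$. So it is smooth and has contact of order $n$ with $A_1$. It is transversal to the proper transform of $\{v=0\}$ and disjoint from that of $\{u=0\}$.

The second center is therefore the common point of $A_1$ and $\{v=0\}$. For $3\leq i\leq n+1$ the $i$-th center is $A_1\cap A_{i-1}$. Each of these $n$ blow-ups lowers the contact with $A_1$ by one. We obtain the chain $A_1+A_{n+1}+A_n+\ldots+A_2$, which has the stated properties.
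\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two places}]
Put $s=xy-1$. The function $x$ has no zero on $U_n$, and $(x,s)$ are coordinates on $\{x\neq0\}$. In these coordinates $U_n$ is the smooth curve $s^n=x^{n+1}$ in $(\C^*)^2$. The function $t=s/x$ identifies it with $\C^*$, and
$$x=t^n,\qquad s=t^{n+1},\qquad y=t+t^{-n}.$$

Consider $\PP^1\times\PP^1$ with coordinates $(x,s)$ and blow up the point $(0,-1)$. Since $y=(s+1)/x$, our plane $\C^2$ is one of the standard charts of this blow-up. Its boundary is the chain
$$L_0+M+L_\infty=[1,0,0],$$
where $L_0$, $M$ and $L_\infty$ are the proper transforms of $\{x=0\}$, $\{s=\infty\}$ and $\{x=\infty\}$.

The closure of $U_n$ meets the boundary at $(x,s)=(0,0)$ and at $(x,s)=(\infty,\infty)$. Apply Lemma \ref{lem:cusp} at the first point with $(u,v)=(x,s)$, and at the second with $(u,v)=(1/x,1/s)$. The self-intersections of $L_0$, $M$, $L_\infty$ become $-2$, $-2$, $-1$. The boundary becomes the chain
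$$[(2)_{n-1},1,n+1,2,2,(2)_{n-1},1,n+1,1],$$
whose last component is $L_\infty$. This component is disjoint from the closure of $U_n$, and we contract it. We get a completion $X$ with
\begin{equation}\label{eq:chain}
D=[(2)_{n-1},1,n+1,(2)_{n+1},1,n].
\end{equation}
The closure $E$ of $U_n$ is smooth. It meets each of the two $(-1)$-curves of $D$ once, transversally, and it meets no other component.

Let $A$ and $A'$ be the components corresponding to the entries $n+1$ and $n$ in \eqref{eq:chain}. By \eqref{eq:adjunction},
$$(K+E)\cdot A=n-1,\qquad (K+E)\cdot A'=n-2,$$
and $(K+E)\cdot B=0$ for every other component $B$ of $D$.

The divisor $D-A-A'$ is the disjoint union of the chains $[(2)_{n-1},1]$ and $[(2)_{n+1},1]$. Each of them contracts to a smooth point, so the intersection matrix of $D-A-A'$ is negative definite. Since $\Phi\neq0$ and $\Phi^2\geq0$, the divisor $\Phi$ contains $A$ or $A'$. Thus $(K+E)\cdot\Phi\geq n-2$, and \eqref{eq:star} gives $2g+\deg(f|_{U_n})\geq n$.
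\end{proof}

\begin{smallremark}
The birational map $(x,s)\mapsto(s/x,\,s^n/x^{n+1})$ takes $U_n$ to a line. So the failure of verticality is not detected by Cremona equivalence. The simplest case is the quartic $(xy-1)^2=x^3$.
\end{smallremark}

The curves $U_n$ belong to a known series of embeddings of $\C^*$; see \cite[Main Theorem (a)]{BorodzikZoladek} and \cite{CKR}. We now show that almost no member of this series with $j>0$, in the notation below, is vertical.

Let $n\geq1$ and $m$ be coprime integers. Let $P$ be a polynomial of degree $k\geq0$ with $P(0)=0$, where $k=0$ means $P=0$. If $k=0$, assume that $m<0$. Let $U\subseteq\C^2$ be the curve
\begin{equation}\label{eq:series}
x=t^n,\qquad y=t^m+P(t^{-n}),\qquad t\in\C^*,
\end{equation}
and put $j=m+kn$.

\begin{proposition}\label{prop:series}
The curve \eqref{eq:series} is vertical if and only if $n=1$ or $j\leq1$.
\end{proposition}

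\begin{proof}
Put $Q(x)=x^kP(1/x)$ and $s=x^ky-Q(x)$. Then $s$ is a polynomial, $\C(x,s)=\C(x,y)$, and $s=t^j$ on $U$. The numbers $n$ and $j$ are coprime, so $j=0$ forces $n=1$.

In each of the following cases we give a field generator which is constant on $U$:
\begin{itemize}
\item $x^{-j}s^n$ if $j<0$,
\item $s-x^j$ if $n=1$ and $j\geq0$,
\item $s^n-x$ if $j=1$.
\end{itemize}

Assume now that $n,j\geq2$. Then $k\geq1$ and $Q(0)\neq0$. Put $\rho=(n,j)$. Consider the complete toric surface with torus coordinates $(x,s)$ whose fan has the rays $(1,0)$, $\rho$, $(0,1)$, $-\rho$. Let $X_0$ be its minimal resolution. Denote by $L$, $C_+$, $C_-$ the curves corresponding to $(1,0)$, $\rho$, $-\rho$. The closure of $U$ is smooth. It meets each of $C_+$ and $C_-$ once, transversally, and it meets no other toric curve.

The exceptional curves of $X_0$ have self-intersection at most $-2$. For the other curves we use the following rule: the two neighbours of a ray $\nu$ in a smooth fan add up to $b\nu$, where $-b$ is the self-intersection of the curve corresponding to $\nu$.

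The two cones adjacent to $(1,0)$ have index $j\geq2$, and the two cones adjacent to $(0,1)$ have index $n\geq2$. So the neighbours of $(1,0)$ in the fan of $X_0$ lie strictly on the same side of the line $\mathbb{R}\rho$ as $(1,0)$. This gives $L^2\leq-1$. The neighbours of $\pm\rho$ have the form
$$\tfrac1j\bigl((1,0)\pm q\rho\bigr)\quad\text{and}\quad\tfrac1n\bigl((0,1)\pm q'\rho\bigr),$$
with positive integers $q,q'$ depending on the sign. Since $(1/j,1/n)=\rho/(jn)$, we get
$$-C_\pm^2=\frac qj+\frac{q'}n\pm\frac1{jn}>0.$$

Now blow up the point $(x,s)=(0,-Q(0))$ of $L$ and then $k-1$ infinitely near points on the curve $s=-Q(x)$. Because $y=(s+Q(x))/x^k$, the result is a completion of $\C^2$. Its boundary consists of the first $k-1$ new exceptional curves, which are $(-2)$-curves, and of all toric curves except the one corresponding to $(0,1)$. On this completion $L^2\leq-2$.

So $C_\pm^2\leq-1=C_\pm\cdot E-2$, and all other boundary components have self-intersection at most $-2$. By Corollary \ref{cor:obstruction}, $U$ is not vertical.
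\end{proof}

\section{More places at infinity}\label{sec:more places}

\begin{corollary}\label{cor:places}
All smooth rational curves in $\C^2$ with exactly $k$ places at infinity are vertical if and only if $k=1$.
\end{corollary}

\begin{proof}
For $k=1$ the Abhyankar-Moh-Suzuki theorem says that the curve is a line in suitable coordinates. For $k=2$ use Theorem \ref{thm:two places}.

Let $k=b+1\geq3$. Let $\bar E\subseteq\PP^2$ be the closure of the curve
$$(u,v)=(w^b,\,w+w^{2b}),\qquad w\in\C.$$
This affine curve is smooth, because $w=v-u^2$. At infinity $\bar E$ has one branch, at the point $q=[0:1:0]$. Along it the local coordinates $u/v$ and $1/v$ have orders $b$ and $2b$, so its multiplicity is $b$.

The line $L=\{u=1\}$ meets $\bar E$ with multiplicity $b$ at $q$, and transversally at $b$ other points. Thus $U=\bar E\setminus L$ is a smooth rational curve in $\PP^2\setminus L\cong\C^2$ with $k$ places at infinity.

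Blow up along the branch at $q$ until the total transform of $\bar E+L$ is snc. The line $L$ is not tangent to the branch, so it contains only the first center. Hence $L^2=0$ and $L\cdot E=b\geq2$ on the resulting completion. The last exceptional curve is a $(-1)$-curve meeting $E$. Every other exceptional curve contains the next center, so it has self-intersection at most $-2$. Corollary \ref{cor:obstruction} applies.
\end{proof}

\section{The criterion}\label{sec:criterion}

We fix a smooth rational curve $U\subseteq\C^2$ and denote its closure in any completion by $E$. A reduction may destroy the snc property of $D$, so we keep track only of the part of the boundary that matters.

\begin{definition}
A reduced divisor $T$ in the boundary of a completion is \emph{admissible} if it is a tree of rational curves and $T+E$ is snc.
\end{definition}

By Lemma \ref{lem:standard}(i), the divisors $T$ in Theorem \ref{thm:criterion} are admissible. Reductions and positivity are defined for any admissible $T$ as in section \ref{sec:main}.

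A reduction does not affect a neighbourhood of $E$. If the contracted curve meets two other components of $T$, then these are disjoint, because $T$ is a tree, and their images cross transversally. Hence the image of an admissible divisor under a reduction is admissible. Theorem \ref{thm:criterion} will follow from the next two lemmas.

\begin{lemma}\label{lem:sufficient}
If some completion contains a positive admissible divisor $T$, then $U$ is vertical.
\end{lemma}

\begin{proof}
Let $B$ be a component of $T$ as in the definition of positivity.

Suppose first that $B^2\geq B\cdot E$. Blow up all points of $B\cap E$, and then $B^2-B\cdot E$ further points of $B$. Now $B$ is a $0$-curve in the boundary, disjoint from $E$. By Lemma \ref{lem:standard}(ii) it is the fiber over $\infty$ of a $\PP^1$-fibration $f$. The function $f$ is regular on $\C^2$, so it is a field generator. It is also regular on the complete curve $E$, so it is constant on $U$.

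Suppose now that $B^2=B\cdot E-1\geq0$. Blow up all but one of the points of $B\cap E$. Then $B^2=0$ and $B\cdot E=1$. We claim that there is a smooth rational boundary curve $H$ which is transversal to $E$ and meets $B$ once, transversally, away from $E$. If $T\neq B$, take a component of $T$ meeting $B$. If $T=B$, then the definition of positivity shows that at least one blow-up was made, and we take its exceptional curve.

Blow up the point $B\cap E$ and contract the proper transform of $B$. Call the new exceptional curve $B$ again. It is a $0$-curve which meets $E$ and $H$ transversally, once each, at two different points. The curve $H$ remains smooth and transversal to $E$. The number $H\cdot E$ is unchanged, while $H^2$ has increased by one.

Repeat this operation until $H^2\geq H\cdot E$. Then the first part of the proof applies to $H$.
\end{proof}

\begin{lemma}\label{lem:necessary}
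Let $f$ be a field generator which is constant on $U$, and let $\Phi$ be its divisor of poles on a completion $X$. Then $T=\Supp\Phi$ is connected. If $T$ is admissible, it becomes positive after a finite sequence of reductions.
\end{lemma}

\begin{proof}
Let $\pi\colon X'\to X$ be a shortest sequence of blow-ups after which $f$ extends to a morphism $X'\to\PP^1$. This morphism is a $\PP^1$-fibration. Let $F$ be its fiber over $\infty$. All points of indeterminacy of $f$ lie on $T$, so $T=\pi(F)$, and $T$ is connected. The proper transform $E'$ of $E$ lies in a fiber over a finite value, so it is disjoint from $F$.

Assume that $T$ is admissible. We argue by induction on the number of its components.

By Lemma \ref{lem:standard}(iii), $F$ has a component $B'$ with $(B')^2\geq-1$ which meets at most two other components of $F$. The curve $B'$ is not $\pi$-exceptional. Otherwise it would be a $(-1)$-curve contracted by both $\pi$ and the fibration, and contracting it would shorten $\pi$. So $B'$ is the proper transform of a component $B$ of $T$.

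The curves $B$ and $E$ meet transversally, while $B'$ and $E'$ are disjoint. Hence each of the $B\cdot E$ common points is a center of $\pi$, and
\begin{equation}\label{eq:B}
B^2\geq (B')^2+B\cdot E\geq B\cdot E-1.
\end{equation}

Suppose that $B^2\geq0$. Then $T$ is positive, unless $T=B$, $B^2=0$ and $B\cdot E=1$. In that case $\Phi^2=0$, so the divisors of zeros and poles of $f$ are disjoint and $\pi$ is the identity. But then $B\cdot E=B'\cdot E'=0$, a contradiction.

Suppose that $B^2<0$. Then \eqref{eq:B} gives $B\cdot E=0$ and $B^2=(B')^2=-1$. So no center of $\pi$ lies on $B$, and $\pi$ is an isomorphism over a neighbourhood of $B$. It follows that $B$ meets at most two other components of $T$. It meets at least one, because $T$ is connected and $\Phi^2\geq0$.

The contraction of $B$ is therefore a reduction of $T$. The image of $T$ is admissible and is the support of the divisor of poles of $f$ on the new completion. It has fewer components than $T$, so the inductive hypothesis applies.
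\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If some $T\leq D$ becomes positive after a sequence of reductions, then $U$ is vertical by Lemma \ref{lem:sufficient}. Conversely, let $f$ be a field generator which is constant on $U$. The support of its divisor of poles is a connected part of $D$. It is admissible, because $D+E$ is snc. By Lemma \ref{lem:necessary} it becomes positive after a sequence of reductions.
\end{proof}

\begin{smallremark}
The proof is constructive. When the test succeeds, Lemma \ref{lem:sufficient} produces a field generator containing $U$ in a fiber, as the fibration defined by an explicit $0$-curve at infinity.
\end{smallremark}

\end{document}
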